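\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{jheppub}

\newcommand{\man}{\mathcal M}
\newcommand{\bd}{\partial\mathcal M}
\newcommand{\TT}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{On a resilient and elliptic variational principle for quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Matter fluctuations renormalize the bulk and the boundary couplings of the gravitational action in different ways, and so endanger its variational principle. For quadratic gravity, Neri and Liberati showed that the matching between these couplings survives up to a term cubic in the extrinsic curvature, provided that matter is conformal and that Newton's constant is left aside. We show here that the logarithmic running can be made to preserve the matching exactly. One has to fix the induced metric, the mean curvature and the electric Weyl tensor, the latter shifted by a term quadratic in the extrinsic curvature whose coefficients depend on the matter content but not on the scale. The boundary Newton's constant is then unconstrained, and conformally coupled scalars may have any mass and any Robin parameter. Other curvature couplings are allowed if and only if they obey two sum rules, and the resulting matching is unique. A variant of the construction covers interacting conformal matter. We also prove that the new boundary value problem is elliptic, with index zero, for all non-zero values of the quadratic couplings, whereas the one associated with the generalized Gibbons-Hawking-York term is never elliptic. As a consequence, non-degenerate stationary points persist under small changes of scale with the same boundary data.}

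\begin{document}
\maketitle \flushbottom

\section{Introduction}

Much of what can be computed in quantum gravity starts from a Euclidean action and one of its stationary points. Black hole thermodynamics is the standard example, and it also shows that the boundary of spacetime cannot be ignored. The action has to be completed by a boundary term, whose coefficient is tied to the bulk couplings and to the data that one holds fixed. In General Relativity (GR) with fixed induced metric, this is the Gibbons-Hawking-York (GHY) term~\cite{York,GH}. Once quantum matter is present, each of these coefficients acquires its own dependence on the scale. A relation imposed among them at one scale has then no obvious reason to hold at another.

The difficulty was first noticed for the bulk and boundary Newton's constants~\cite{BS,BR}. Jacobson and Satz~\cite{JS} showed that the two are renormalized in the same way by a Maxwell field, and by a non-minimally coupled scalar if the latter obeys one particular Robin condition. Neri and Liberati~\cite{NL} then addressed the operators quadratic in the curvature, which matter loops always generate. They separated the dynamical part of the boundary action from the topological one and found that, for conformal matter, all the matching conditions of the quadratic couplings are resilient except one. The exception is the coefficient of $G_3$, the cubic invariant of the traceless extrinsic curvature~\cite{Melmed}. It has to vanish in their variational principle, but scalars, fermions and gauge fields all contribute to it with the same sign. Moreover, the Robin condition that their construction needs is not the one that protects Newton's constant.

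A second difficulty is present already at the classical level. The vanishing of a boundary variation does not guarantee a sensible boundary value problem: the Dirichlet problem of GR is not elliptic, while fixing the conformal class of the boundary and its mean curvature is~\cite{Anderson,Witten,LSW}. Draper, Karydas and Zhang~\cite{DKZ} have recently found that these conformal boundary conditions are in most cases destroyed by matter loops, through logarithmic as well as power-law corrections. Ellipticity and stability under renormalization thus appear to pull in different directions.

In this paper we show that in quadratic gravity one can have both. The data to be fixed are
\begin{equation}
\label{data}
 h_{ab},\qquad K,\qquad \mathcal E_{ab}\equiv E_{ab}+\sigma\,(k^2)^{\TT}_{ab}+\tau\,K k_{ab}.
\end{equation}
Here $h_{ab}$ is the induced metric, $K$ and $k_{ab}$ are the trace and the traceless part of the extrinsic curvature, and $E_{ab}$ is the electric part of the Weyl tensor. The numbers $\sigma$ and $\tau$ are determined by the matter content and do not run. With this choice the $G_3$ term is required by the variational principle, in just the proportion in which matter generates it, and the boundary Newton's constant needs no matching at all. We determine exactly for which free fields this works, prove that the solution is unique, and extend it to interacting conformal matter. We then prove that~\eqref{data} defines an elliptic problem and that the data of~\cite{NL} do not.

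Several of the ingredients have a history. The extrinsic curvature is a configuration variable in fourth-order gravity, and it is well known that terms built from it are harmless once it is fixed~\cite{HL,KOT}. The GHY term of the squared Weyl tensor is discussed in~\cite{Deruelle,GZ}, and Solodukhin~\cite{Solodukhin} observed that it appears with the right coefficient in the conformal anomaly of free fields. The shift in~\eqref{data} is a canonical transformation, similar in spirit to the correction of the fixed mean curvature in Gauss-Bonnet gravity~\cite{GMZ}. Our test of ellipticity follows the method used for GR in~\cite{Anderson,Witten}.

The paper is organized as follows. In Sec.~\ref{sec:prel}, we recall the boundary variation of the action and the running of its couplings, and we define resilience. In Sec.~\ref{sec:res}, we construct the resilient boundary conditions and prove their uniqueness. In Sec.~\ref{sec:ell}, we study the boundary value problem and the persistence of its solutions. Sec.~\ref{sec:disc} discusses the results and their limits. Three appendices contain the more technical steps.

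We work on a compact, connected, four-dimensional Riemannian manifold $\man$ with smooth non-empty boundary and outward normal $n$, and we treat the metric as classical. A superscript $\TT$ denotes the traceless part of a symmetric boundary tensor, and a dot between tensors their full contraction. The remaining conventions are in Appendix~\ref{app:geo}.

\section{Preliminaries}
\label{sec:prel}

\subsection{The action and its boundary variation}

The general parity-even action with operators of dimension at most four in the bulk, and at most three on the boundary, can be written as
\begin{equation}
\label{action}
 S=\int_\man\Big(\alpha R^2+\beta C^2-\frac{R-2\Lambda}{16\pi G}\Big)+32\pi^2\gamma\,\chi[\man]+\int_{\bd}B,
\end{equation}
where $C^2$ is the squared Weyl tensor, $\chi[\man]$ is the Euler characteristic, and
\begin{equation}
\label{B}
\begin{split}
 B&=y\,N+(vK+\rho)R+u\,E\cdot k+P+B_0,\\
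 P&=w\,G_3+(sK+\mu)\,G_2+\nu\,\mathcal R^{ab}k_{ab}.
\end{split}
\end{equation}
We have set $N\equiv\nabla_nR$ and $G_j\equiv\tr k^j$, while $\mathcal R_{ab}$ is the Ricci tensor of $h_{ab}$. The term $B_0$ is a linear combination of $1$, $K$, $K^2$, $K^3$, $\mathcal R$ and $\mathcal RK$. It contains in particular the GHY term $-K/8\pi\mathcal G$, with $\mathcal G$ the boundary Newton's constant. The dimension-three operators in~\eqref{B} span the same space as the eight of~\cite{NL}, with the Gauss-Bonnet term already completed to $\chi[\man]$. We assume throughout that $\alpha\beta\neq0$.

As we show in Appendix~\ref{app:geo}, the variation of the action is
\begin{gather}
\label{var}
 \delta S=\int_\man\mathcal H^{\mu\nu}\delta g_{\mu\nu}+\int_{\bd}\big(\Pi^{ab}\delta h_{ab}+\vartheta\big),\\
\label{theta}
 \vartheta=-\Big(4\alpha R-\frac1{8\pi G}\Big)\delta K-8\beta\,E\cdot\delta k+\delta B.
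\end{gather}
Here $\mathcal H_{\mu\nu}=0$ are the field equations, and the variations in $\vartheta$ are taken at fixed $h_{ab}$. We shall not need the form of $\Pi^{ab}$. For a given $h_{ab}$, the thirteen quantities $(K,k,R,E,N)$ can be assigned and varied independently at each point of the boundary. We may therefore regard $\vartheta$ as a one-form on $\mathbb R^{13}$ and write $d$ in place of $\delta$. Its exterior derivative
\begin{equation}
\label{omega}
 d\vartheta=4\alpha\,dK\wedge dR+8\beta\,dk_{ab}\wedge dE^{ab}
\end{equation}
does not depend on the boundary action.

Since the field equations are of fourth order, six more conditions are needed besides the six on $h_{ab}$. By a \emph{boundary condition} we mean the choice of six smooth functions, with independent differentials on an open subset of $\mathbb R^{13}$, whose values are prescribed together with $h_{ab}$. These functions may depend on $h_{ab}$ and on its curvature. The variational principle is well defined if $\vartheta$ vanishes on all their level sets. The relations among the couplings that this requires are the \emph{bulk-boundary matching}.

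\subsection{Heat kernel and running couplings}

Let us now couple the metric to free matter. We allow for massless Dirac fields with bag boundary conditions, for Maxwell fields with absolute or relative ones, and for real scalars with kinetic operators $-\nabla^2+m_i^2+\xi_iR$. Each scalar obeys either the Dirichlet condition (D) or the Robin condition (R)
\begin{equation}
 (\nabla_n+\eta_iK)\phi_i=0.
\end{equation}
The logarithmic divergence of the matter effective action is the heat kernel coefficient $\mathfrak a_4$, summed over fields and ghosts with the appropriate signs. It is itself a functional of the form~\eqref{action}, so that the renormalized action is
\begin{equation}
\label{flow}
 S_\ell=S_0+\ell\,\mathfrak a_4 ,
\end{equation}
where $\ell$ is proportional to the logarithm of the scale. We denote derivatives with respect to $\ell$ by a dot, so that $\dot\beta$ is the coefficient of $C^2$ in $\mathfrak a_4$, and so on.

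These coefficients are known~\cite{BG,Vassilevich}. We read them from Table~1 and Eqs.~(2.11)--(2.12) of~\cite{Fursaev}; for scalars they agree with the expressions for $\mathfrak a_4$ in~\cite{NL}. With $x\equiv\xi-1/6$, the contributions of a single field are
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cccccc}
 &\dot\beta&\dot u&\dot w&\dot s&\dot v&\dot y\\ \hline
\text{scalar (D)}&\frac1{120}&\frac1{15}&\frac2{35}&0&-\frac x3&-\frac x2\\
\text{scalar (R)}&\frac1{120}&\frac1{15}&\frac2{45}&-\frac2{15}\big(\eta-\frac13\big)&x\big(2\eta-\frac13\big)&\frac x2\\
\text{Dirac}&\frac1{20}&\frac25&\frac27&0&0&0\\
\text{Maxwell}&\frac1{10}&\frac45&\frac{16}{35}&0&0&0
\end{array}
\end{equation}
In addition $\dot\rho=\dot\mu=\dot\nu=0$ and $\dot\alpha=\frac12\sum_ix_i^2$. The scalar masses enter only the running of $G$, $\Lambda$ and $B_0$. Notice that $\dot u=8\dot\beta$ in every row. Pure power divergences depend on the regularization and are not part of~\eqref{flow}; we return to them in Sec.~\ref{sec:disc}.

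We call a boundary condition \emph{resilient} if it does not depend on $\ell$, and if $S_0$ can be chosen so that the variational principle of $S_\ell$ is well defined for all $\ell$ in an interval.

\subsection{The problem: which data should be fixed?}

The trace and the traceless part of the auxiliary field fixed in~\cite{NL} are proportional to $R$ and $E_{ab}$. For the data $(h,R,E)$, the one-form~\eqref{theta} vanishes only if $v=4\alpha$, $u=8\beta$, $\mathcal G=G$ and the remaining terms that depend on the extrinsic curvature are absent. In particular one needs $w=0$, which is incompatible with $\dot w>0$.

One might try instead to fix the whole extrinsic curvature. This disposes of $G_3$, but it leaves the term $u\,k\cdot dE$ in $\vartheta$, and $\dot u>0$ as well. Neither of the two familiar choices is therefore resilient, for any of the fields in~\eqref{table}.

\section{Resilient boundary conditions}
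\label{sec:res}

\subsection{Fixing the mean curvature}
\label{sec:K}

Let us begin with an arbitrary boundary condition. Its level sets have dimension seven, and if $\vartheta$ vanishes on them, so does $d\vartheta$. The two-form~\eqref{omega} has rank twelve and its kernel is spanned by $\partial_N$. A subspace on which it vanishes, and which does not contain $\partial_N$, has dimension at most six. Hence $\partial_N$ is tangent to the level sets, and we must have
\begin{equation}
\label{y0}
 \vartheta(\partial_N)=y=0.
\end{equation}

We now take $K$ to be one of the six fixed functions. The first term of~\eqref{theta} then drops out, and so does $dB_0$. At constant $K$ the form $d\vartheta$ has rank ten, with kernel spanned by $\partial_R$ and $\partial_N$. By the same counting, a seven-dimensional level set must be tangent to both vectors. The other five functions are thus independent of $R$ and $N$, and $\vartheta(\partial_R)=vK+\rho$ must vanish for a range of values of $K$. This gives
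\begin{equation}
\label{v0}
 v=\rho=0.
\end{equation}
What is left is a one-form on the ten-dimensional space of $k$ and $E$,
\begin{equation}
\label{red}
 \vartheta=(u-8\beta)\,E\cdot dk+u\,k\cdot dE+dP ,
\end{equation}
in which $K$ and $h_{ab}$ appear as parameters.

Eqs.~\eqref{y0} and~\eqref{v0} can hold at all scales only if $\dot y=\dot v=0$. From~\eqref{table} we have $\dot y=\frac12(\sum_{\rm R}x_i-\sum_{\rm D}x_i)$ and $\dot v=\frac23\dot y+2\sum_{\rm R}x_i(\eta_i-\frac13)$. We thus obtain the two sum rules
\begin{equation}
\label{sum}
 \sum_{\rm R}\Big(\xi_i-\frac16\Big)=\sum_{\rm D}\Big(\xi_i-\frac16\Big),\qquad
 \sum_{\rm R}\Big(\xi_i-\frac16\Big)\Big(\eta_i-\frac13\Big)=0.
\end{equation}
They are satisfied by any set of conformally coupled scalars, whatever their masses and Robin parameters. They are also satisfied by a pair of scalars with the same arbitrary $\xi$, one with the Dirichlet condition and the other with $\eta=1/3$. This includes minimal coupling.

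Fixing $K$ has a further advantage. It was pointed out in~\cite{NL} that a generic Robin condition is hard to derive from a classical action, because the required boundary term leaves an unmatched $\delta K$. Consider indeed
\begin{equation}
 S_m=\frac12\int_\man\big[(\nabla\phi)^2+m^2\phi^2+\xi R\phi^2\big]+\frac\eta2\int_{\bd}K\phi^2 .
\end{equation}
At fixed $h_{ab}$ its boundary variation is $(\nabla_n\phi+\eta K\phi)\,\delta\phi+(\eta/2-\xi)\,\phi^2\delta K$. For us the second term vanishes, so that every value of $\eta$ is admissible.

\subsection{The fate of the $G_3$ term}
\label{sec:G3}

Let us assume the sum rules and turn to~\eqref{red}. Since $k$ is traceless, we have
\begin{equation}
 dG_3=3\tr(k^2dk)=\tfrac32\,k\cdot d(k^2)^\TT,\qquad dG_2=2\,k\cdot dk .
\end{equation}
For $u=8\beta$ and $\mu=\nu=0$, all the terms of~\eqref{red} can therefore be collected into
\begin{equation}
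\label{collect}
 \vartheta=8\beta\,k\cdot d\Big[E+\frac{3w}{16\beta}(k^2)^\TT+\frac{s}{4\beta}Kk\Big].
\end{equation}
We see that $G_3$ and $KG_2$ only change the quantity that has to be fixed. This is not yet a solution, because that quantity depends on the running ratios $w/\beta$ and $s/\beta$. However, the flow~\eqref{flow} is linear in $\ell$, so these ratios are constant if they equal the ratios of the corresponding beta functions. We are led to define
\begin{equation}
\label{sigmatau}
 \sigma\equiv\frac{3\dot w}{16\dot\beta}=\frac{9N_D+7N_R+45N_F+72N_V}{7\mathcal N},\qquad
 \tau\equiv\frac{\dot s}{4\dot\beta}=-\frac4{\mathcal N}\sum_{\rm R}\Big(\eta_i-\frac13\Big).
\end{equation}
Here $N_D$, $N_R$, $N_F$ and $N_V$ count the fields in the four rows of~\eqref{table}, and $\mathcal N=N_D+N_R+6N_F+12N_V>0$. The new bulk-boundary matching is
\begin{equation}
\label{match}
 u=8\beta,\qquad w=\frac{16}3\sigma\beta,\qquad s=4\tau\beta,\qquad y=v=\rho=\mu=\nu=0 .
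\end{equation}
These relations are linear and homogeneous in the couplings, and $\mathfrak a_4$ satisfies them. If they hold for $S_0$, they hold for $S_\ell$ at every scale. Eq.~\eqref{collect} then reads
\begin{equation}
\label{final}
 \vartheta=8\beta\,k\cdot d\mathcal E ,
\end{equation}
with $\mathcal E_{ab}$ given by~\eqref{data}. The boundary condition~\eqref{data} is therefore resilient.

No condition involves $\alpha$, $\gamma$, $G$, $\Lambda$ or the couplings in $B_0$. In particular, the two Newton's constants may run independently, as they do in the presence of massive scalars. The term $\int B_0$ has the same value on all metrics with the given data, so it also drops out when the actions of two stationary points are compared.

The same shift completes the construction of~\cite{NL} in its original setting. For massless conformal fields, $\alpha$, $G$, $v$ and $B_0$ do not run, and $\tau=0$. We can then keep all the matching conditions of~\cite{NL}, except that $w=0$ is replaced by $w=16\sigma\beta/3$. This gives $\vartheta=4\alpha K\,dR+8\beta\,k\cdot d\mathcal E$ at every scale, so that $(h,R,\mathcal E)$ is resilient too. For a single scalar one has $\sigma=9/7$ in the Dirichlet case and $\sigma=1$ in the Robin one. We shall nonetheless see in Sec.~\ref{sec:ell} that it is better to fix $K$ than $R$.

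A simple example shows what has been gained. An Einstein metric with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ solves the field equations for all $\alpha$ and $\beta$, and massless matter does not make $\Lambda$ run. Any compact region of such a space is thus a stationary point of $S_\ell$ for every $\ell$, with the same data~\eqref{data}. With the data and the matching of~\cite{NL}, the term $3w\,(k^2)^\TT\cdot\delta k$ survives as soon as $w$ has run away from zero. In three dimensions $(k^2)^\TT$ vanishes only if $k=0$, so the same region is then stationary only if its boundary is umbilic.

\subsection{Uniqueness of the matching}
\label{sec:unique}

The reader may wonder whether some other choice of the five remaining functions could lead to a different matching, perhaps one with $w=0$. We now show that this is not possible. For later use we assume only that $\dot\beta$ and $\dot u$ are non-zero.

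Suppose that~\eqref{red} vanishes on a family of five-dimensional level sets for all $\ell$ in an interval. Then its derivative $\dot\vartheta$ vanishes on them too, and they are Lagrangian for the symplectic form $d\dot\vartheta=8\dot\beta\,dk_{ab}\wedge dE^{ab}$. Let $X$ be the vector field defined by $\iota_Xd\dot\vartheta=\dot\vartheta$, namely
\begin{equation}
\label{X}
 8\dot\beta\,X=\dot u\,k\cdot\partial_k+\big[(8\dot\beta-\dot u)E-\partial_k\dot P\big]\cdot\partial_E .
\end{equation}
Since $\dot\vartheta$ vanishes on the level sets, $X$ is symplectically orthogonal to them. As they are Lagrangian, $X$ is tangent to them. On the other hand, the combination
\begin{equation}
 \dot\beta\,\vartheta-\beta\,\dot\vartheta=dJ,\qquad J\equiv(\dot\beta u-\beta\dot u)\,E\cdot k+\dot\beta P-\beta\dot P,
\end{equation}
is exact and vanishes on the level sets. It follows that $XJ=0$ on an open set, that is
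\begin{equation}
 (\dot\beta u-\beta\dot u)\big(8\dot\beta\,E\cdot k-k\cdot\partial_k\dot P\big)+\dot u\,k\cdot\partial_k\big(\dot\beta P-\beta\dot P\big)=0 .
\end{equation}
This is an identity between polynomials. The term linear in $E$ gives $\dot\beta u=\beta\dot u$. Since $P$ has no term of degree zero in $k$, the rest gives $\dot\beta P=\beta\dot P$. Letting $K$ and $h_{ab}$ vary, we conclude that
\begin{equation}
\label{prop}
 (u,w,s,\mu,\nu)=\frac{\beta}{\dot\beta}\,(\dot u,\dot w,\dot s,\dot\mu,\dot\nu).
\end{equation}
For free fields, Eqs.~\eqref{y0}, \eqref{v0} and~\eqref{prop} are precisely the matching~\eqref{match}.

The fixed data are essentially unique as well. For free fields, Eq.~\eqref{final} shows that $X=k\cdot\partial_k$ in the coordinates $(k,\mathcal E)$. Each fixed function is annihilated by $X$, and hence is constant along the rays $t\mapsto(tk,\mathcal E)$. If it is smooth near a point with $k=0$, we can let $t\to0$ and find that, near that point, it depends on $\mathcal E$ only. We can summarize the outcome as follows.

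\begin{quote}
\emph{For the free fields of Sec.~\ref{sec:prel}, a resilient boundary condition that fixes $h_{ab}$ and $K$ exists if and only if the sum rules~\eqref{sum} hold. The matching is then necessarily~\eqref{match}, and the data~\eqref{data} are resilient. Near umbilic points they are the only smooth choice, up to reparametrization. If the first sum rule fails, no boundary condition that fixes $h_{ab}$ is resilient, whether or not it fixes $K$.}
\end{quote}

\subsection{Beyond free fields}
\label{sec:cft}

For a parity-invariant conformal field theory with a conformal boundary condition, the running is given by the integrated trace anomaly. Besides $\chi[\man]$, this contains only $C^2$, $E\cdot k$ and $G_3$~\cite{HHJ}. Their coefficients $\dot\beta$, $\dot u$ and $\dot w$ are the central charges usually called $c$, $b_2$ and $b_1$. The first two are proportional to the norms of the stress tensor and of the displacement operator~\cite{HH}, and we take them to be positive. Boundary interactions can violate the relation $b_2=8c$~\cite{HH}. In that case even the condition $u=8\beta$, which was resilient in~\cite{NL}, is lost.

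The argument of Sec.~\ref{sec:unique} still applies, and it forces~\eqref{prop} together with $y=v=\rho=0$. Then $\vartheta=(\beta/\dot\beta)\,\dot\vartheta$, so it is enough to find level sets on which $\dot\vartheta$ vanishes. Setting $\mathcal E=E+\partial_k\Phi(k)$, we get
\begin{equation}
\label{shift}
 \dot\vartheta=(\dot u-8\dot\beta)\,\mathcal E\cdot dk+\dot u\,k\cdot d\mathcal E+d\big(\dot wG_3-\dot u\,k\cdot\partial_k\Phi+8\dot\beta\,\Phi\big).
\end{equation}
The last bracket vanishes if we choose
\begin{equation}
 \Phi=\frac{\dot w\,G_3}{3\dot u-8\dot\beta}\quad\text{for }3\dot u\neq8\dot\beta,\qquad
 \Phi=\frac{\dot w}{2\dot u}\,G_3\ln\frac{G_2}{M^2}\quad\text{for }3\dot u=8\dot\beta,
\end{equation}
where $M$ is any fixed mass. Let us now define
\begin{equation}
\label{Xi}
 I\equiv\mathcal E\cdot k,\qquad\lambda\equiv\frac{\dot u}{8\dot\beta}-1,\qquad\Xi_{ab}\equiv|I|^{\lambda}\,\mathcal E_{ab}.
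\end{equation}
Wherever $I\neq0$ we have $k\cdot d\Xi=|I|^\lambda\,[(1+\lambda)\,k\cdot d\mathcal E+\lambda\,\mathcal E\cdot dk]$. Comparing with~\eqref{shift}, we obtain
\begin{equation}
\label{finalXi}
 \vartheta=8\beta\,|I|^{-\lambda}\,k\cdot d\Xi .
\end{equation}
The five components of $\Xi$ are independent, since
\begin{equation}
\label{det}
 \det\frac{\partial\Xi}{\partial E}=(1+\lambda)\,|I|^{5\lambda}\neq0 .
\end{equation}

The data $(h,K,\Xi)$ are thus resilient for any values $c>0$, $b_2>0$ and $b_1$, on configurations with $I\neq0$. For $b_2=8c$ they reduce to~\eqref{data} with $\tau=0$, and the restriction on $I$ is not needed. The non-integer power in~\eqref{Xi} plays the same role as the one in the generalized conformal boundary conditions of~\cite{LSW}.

\section{From the variational principle to the boundary value problem}
\label{sec:ell}

So far we have only cancelled a boundary term. We now ask whether the data~\eqref{data} are actually suited to determine a solution. Since $\alpha/\beta$ runs, the answer should not rely on special values of this ratio.

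\subsection{Gauge fixing and ellipticity}
\label{sec:gf}

Let $g$ be a smooth solution of the field equations, and let $L\ve=\delta\mathcal H$ be their linearization along $\ve_{\mu\nu}=\delta g_{\mu\nu}$. The gauge transformations are generated by the vector fields that vanish on $\bd$. We set $F_\mu\equiv\nabla^\nu\ve_{\mu\nu}$ and consider the operators
\begin{equation}
\label{PB}
 \mathcal P\ve=L\ve+\nabla_{(\mu}\Box F_{\nu)},\qquad
 \mathcal B\ve=\big(\delta h_{ab};\ \delta K,\,F_\mu;\ \delta\mathcal E_{ab};\ \Box F_\mu\big)\big|_{\bd},
\end{equation}
where $\Box=\nabla^2$. The boundary operators have order $0$, $1$, $2$ and $3$, and their numbers are $6$, $5$, $5$ and $4$, for a total of twenty.

The highest-order part of $L$ is the flat-space operator
\begin{align}
\label{L0a}
 (L_0\ve)_{\mu\nu}&=2\alpha(\partial_\mu\partial_\nu-\delta_{\mu\nu}\Box)\,\delta R-4\beta\,\partial^\rho\partial^\sigma\delta C_{\mu\rho\nu\sigma},\\
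\label{L0b}
 \partial^\rho\partial^\sigma\delta C_{\mu\rho\nu\sigma}&=\tfrac12\Box\,\delta R_{\mu\nu}-\tfrac16\partial_\mu\partial_\nu\delta R-\tfrac1{12}\delta_{\mu\nu}\Box\,\delta R .
\end{align}
At momentum $q$, the symbol of $\mathcal P$ equals $\beta|q|^4$ on transverse traceless tensors and $6\alpha|q|^4$ on the transverse trace. On the three mixed components it equals $|q|^4/2$, and on the longitudinal one $|q|^4$. Its determinant is a non-zero multiple of $|q|^{40}$, so $\mathcal P$ is elliptic in the interior.

At the boundary we need the Lopatinski-Shapiro condition. One freezes the coefficients at a point, keeps the highest-order part of the equation and of each boundary operator, and works on the flat half-space $z\geq0$. For tangential momentum $p\neq0$, the equation has a twenty-dimensional space of exponentially decaying solutions $\ve(z)e^{ip\cdot x}$. The condition is that none of them, other than zero, satisfies the twenty homogeneous boundary conditions. When it holds, the map
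\begin{equation}
\label{fred}
 (\mathcal P,\mathcal B):\ H^m(\man)\to H^{m-4}(\man)\oplus\bigoplus_{j=0}^3H^{m-j-1/2}(\bd)
\end{equation}
between Sobolev spaces is Fredholm for $m\geq4$. Moreover its kernel is smooth, and its range is the annihilator of finitely many smooth sections (see~\cite{ADN} and Sec.~20.1 of~\cite{Hormander}).

\subsection{A lesson from the half-space}
\label{sec:half}

The shift in~\eqref{data} contains only first derivatives of the metric, so the highest-order part of $\delta\mathcal E_{ab}$ is $\delta E_{ab}$. By~\eqref{det} the same is true of $\delta\Xi_{ab}$, up to an invertible matrix. We thus have to study a decaying mode that obeys, at $z=0$,
\begin{equation}
 \ve_{ab}=0,\qquad\delta K=0,\qquad\delta E_{ab}=0,\qquad F_\mu=\Box F_\mu=0 .
\end{equation}
We shall use two elementary facts. First, a decaying mode with $\Box f=0$ is a multiple of $e^{-|p|z}$, and so vanishes if $f(0)=0$. Second, a decaying vector mode with
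\begin{equation}
\label{lame}
 \partial^\mu\partial_{(\mu}V_{\nu)}=0
\end{equation}
vanishes if $V(0)=0$. Indeed, contracting with $\bar V^\nu$ and integrating by parts gives $\int(|\partial_\mu V_\nu|^2+|\partial^\mu V_\mu|^2)\,dz=0$.

\paragraph{The gauge condition holds.} Since $L_0\ve$ is divergence-free, the divergence of the gauge-fixed equation shows that $\Box F$ solves~\eqref{lame}. It vanishes at $z=0$, hence everywhere. Then $F=0$ by the first fact, and so $L_0\ve=0$.

\paragraph{The scalar curvature vanishes.} The trace and the $zz$ component of~\eqref{L0a} are
\begin{equation}
\label{constraint}
 -6\alpha\,\Box\,\delta R=0,\qquad 2\alpha|p|^2\,\delta R+4\beta\,p^ap^b\,\delta E_{ab}=0 .
\end{equation}
The second equation gives $\delta R(0)=0$, and the first then gives $\delta R=0$ for all $z$.

\paragraph{The Ricci tensor vanishes.} Eqs.~\eqref{L0a} and~\eqref{L0b} now reduce to $\Box\,\delta R_{\mu\nu}=0$. At $z=0$ the induced metric is unperturbed, so $\delta R_{abcd}=0$ there by the Gauss equation. By~\eqref{RE}, the conditions $\delta R=\delta E_{ab}=0$ then imply
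\begin{equation}
\label{elec}
 \delta R_{azbz}(0)=0 .
\end{equation}
Hence $\delta R_{ab}$ and $\delta R_{zz}$ vanish at $z=0$, and therefore everywhere. The contracted Bianchi identity gives $\partial_z\delta R_{za}=0$, so $\delta R_{za}$ vanishes too, since it decays.

\paragraph{The mode is a diffeomorphism.} With $\delta R_{\mu\nu}=0$, the Bianchi identity implies $\Box\,\delta R_{\mu\nu\rho\sigma}=0$, so that~\eqref{elec} extends to all $z$. Integrating from $z=\infty$, we can find a decaying $V$ such that $\partial_zV_z=\frac12\ve_{zz}$ and $\partial_zV_a=\ve_{za}-\partial_aV_z$. The tensor $\ve'=\ve-2\partial_{(\mu}V_{\nu)}$ is purely tangential and satisfies $-\frac12\partial_z^2\ve'_{ab}=\delta R_{azbz}=0$. Since it decays, it vanishes, and we have $\ve_{\mu\nu}=2\partial_{(\mu}V_{\nu)}$.

\paragraph{The diffeomorphism is trivial.} At $z=0$, the condition $\ve_{ab}=0$ reads $p_{(a}V_{b)}=0$, which gives $V_a(0)=0$. The mean curvature changes by
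\begin{equation}
\label{dK}
 \delta K=-\tfrac12\big(\partial_z\ve^a{}_a-2\partial^a\ve_{az}\big)=-|p|^2V_z ,
\end{equation}
so $V_z(0)=0$ as well. Finally, $F=0$ is Eq.~\eqref{lame} for $V$, and we conclude that $V=0$ and $\ve=0$.

\medskip
The Lopatinski-Shapiro condition is thus satisfied. The proof also shows what goes wrong if $R$ is fixed in place of $K$. By~\eqref{constraint}, the condition $\delta R(0)=0$ already follows from $\delta E_{ab}(0)=0$, whereas~\eqref{dK} was needed in the last step. The decaying solutions of~\eqref{lame} form a four-dimensional space, on which the boundary value is injective, so there is one with $V_a(0)=0$ and $V_z(0)=1$. The corresponding non-zero mode $2\partial_{(\mu}V_{\nu)}$ preserves $h_{ab}$, $R$, $E_{ab}$ and the gauge conditions, for every $p\neq0$. It displaces the boundary, so it is not a gauge transformation. This is the same mode that spoils the Dirichlet problem of GR~\cite{Anderson,Witten}.

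In Appendix~\ref{app:index} we show that the variational principle makes $(\mathcal P,\mathcal B)$ self-adjoint. We thus arrive at the following result.

\begin{quote}
\emph{For every $\alpha\beta\neq0$, all values of $G$, $\Lambda$, $\sigma$ and $\tau$, and every smooth solution of the field equations, the linearized problem with data $(h,K,\mathcal E)$ is elliptic, and~\eqref{fred} is Fredholm with index zero. The same holds for $(h,K,\Xi)$ if $I\neq0$ on the boundary. The problems with data $(h,R,E)$ and $(h,R,\mathcal E)$ violate the Lopatinski-Shapiro condition for all values of the couplings.}
\end{quote}

\subsection{Persistence of the stationary points}

We can now address the question that motivated~\cite{NL}, namely whether the stationary points of the action at different scales can be close to each other under the same boundary conditions.

Let us first identify the kernel of~\eqref{fred}. If $\nabla^\mu\nabla_{(\mu}Y_{\nu)}=0$ and $Y$ vanishes on $\bd$, an integration by parts shows that $Y$ is a Killing field. A Killing field that vanishes on a hypersurface is zero. Since $L\ve$ is divergence-free on a solution, we can apply this to $Y=\Box F$ for any $\ve$ in the kernel. It follows that $F=0$ and $L\ve=0$. Conversely, any perturbation can be brought to the gauge $F=0$ by a unique vector field that vanishes on $\bd$, because the Dirichlet problem for $\nabla^\mu\nabla_{(\mu}V_{\nu)}$ is elliptic, self-adjoint and has no kernel. The kernel of~\eqref{fred} is therefore the space of linearized solutions with vanishing data, modulo gauge transformations. This space is always finite-dimensional, and we call the solution \emph{non-degenerate} if it is zero.

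Let $\bar g$ be a non-degenerate solution at the scale $\ell_0$. For $g$ close to $\bar g$ in $H^m$, with $m\geq8$, we set $F_\mu=\bar\nabla^\nu(g-\bar g)_{\mu\nu}$ and $Y=\bar\Box F$, and we consider the equations
\begin{equation}
\label{nonlin}
 \mathcal H_{\mu\nu}(g)+\nabla_{(\mu}Y_{\nu)}=0\quad\text{in }\man,\qquad F=Y=0\quad\text{on }\bd ,
\end{equation}
with $(h,K,\mathcal E)$ prescribed.\footnote{We parametrize $\mathcal E_{ab}$ by its traceless part with respect to $\bar h_{ab}$, so that it takes values in a fixed bundle.} Since $H^{m-4}$ is an algebra, they define a smooth map of $g$ and of the bulk couplings into the spaces in~\eqref{fred}. Its derivative with respect to $g$ is $(\mathcal P,\mathcal B)$, which is injective with index zero, and hence invertible. By the implicit function theorem, Eq.~\eqref{nonlin} has a locally unique solution for all nearby couplings and data, and this solution depends smoothly on them. Since $\nabla^\mu\mathcal H_{\mu\nu}=0$ identically, the Killing argument above gives $Y=0$, whence $F=0$ and $\mathcal H_{\mu\nu}=0$. By Sec.~\ref{sec:G3}, $g$ is then a stationary point of the matched action.

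\begin{quote}
\emph{Assume the sum rules~\eqref{sum} and the matching~\eqref{match}. A non-degenerate stationary point of $S_{\ell_0}$ extends to a smooth family of stationary points of $S_\ell$, for $\ell$ near $\ell_0$, all with the same data~\eqref{data}. The family is locally unique in the gauge $F=0$.}
\end{quote}

This applies in particular to massive matter, for which $G$ and $\Lambda$ run and the solution does change with the scale. An explicit non-degenerate solution is given in Appendix~\ref{app:ball}.

\section{Discussion}
\label{sec:disc}

We have looked for a variational principle for quadratic gravity that is not affected by the running induced by matter. The term $G_3$, which was the last obstruction in~\cite{NL}, does not have to be cancelled, and the boundary does not have to be umbilic. It is enough to include this term in the bare action in the same ratio to $C^2$ as in the anomaly, and to shift the fixed Weyl tensor accordingly. Fixing the mean curvature in place of the scalar curvature then removes three further problems. The two Newton's constants no longer need to agree, every Robin condition follows from a classical action, and the boundary value problem becomes elliptic. In particular, the tension found in~\cite{DKZ} between ellipticity and renormalization can be avoided once the quadratic operators are kept. The scalar mode carried by $R^2$ is essential here, because in GR fixing both $h_{ab}$ and $K$ would be one condition too many.

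It may seem unsatisfactory that the gravitational data know about the matter content through $\sigma$ and $\tau$. Sec.~\ref{sec:unique} shows that this cannot be avoided within our class of boundary conditions. It also means that the data have to be readjusted when a field is removed from the effective theory at a mass threshold.

Let us finally state the limits of the analysis. First, resilience refers to the logarithmic running of the local action, and we have not studied the finite non-local part of the effective action. With a cutoff, the power divergences $\mathfrak a_0$, $\mathfrak a_1$ and $\mathfrak a_2$ renormalize only $G$, $\Lambda$ and $B_0$, and so they preserve~\eqref{match} automatically. The linear divergence $\mathfrak a_3$ contributes to $\rho$ and $\mu$. It is absent in zeta-function regularization, but otherwise it has to be subtracted. Second, matter that violates the first sum rule, such as a single minimally coupled scalar, admits no resilient condition of our type. It would require releasing part of the induced metric, or conditions with tangential derivatives of the thirteen boundary variables. Third, we have not included graviton loops. Sec.~\ref{sec:ell} provides a Fredholm and self-adjoint fluctuation operator, which is the first requirement for computing them, but we have not shown that it is bounded below. Whether those loops also leave the ratios $u/\beta$, $w/\beta$ and $s/\beta$ at a fixed point is the natural next question.

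\appendix

\section{Geometry of the boundary and variation of the action}
\label{app:geo}

We choose the sign of the Riemann tensor so that $R_{anbn}$ is positive on a sphere, and we set $E_{ab}=C_{anbn}$. This is opposite to the convention of~\cite{NL}, whose invariant $U$ equals $-E\cdot k$. In Gaussian coordinates $g=dr^2+h_{ab}\,dx^adx^b$, with $n=\partial_r$, we have
\begin{gather}
 K_{ab}=\tfrac12\partial_rh_{ab},\qquad R_{anbn}=-\partial_rK_{ab}+K_{ac}K^c_b,\\
 T_{ab}\equiv h^{cd}R_{cadb}=\mathcal R_{ab}-KK_{ab}+K_{ac}K^c_b,\\
\label{RE}
 R=h^{ab}\,(2R_{anbn}+T_{ab}),\qquad E_{ab}=\tfrac12\,(R_{anbn}-T_{ab})^\TT .
\end{gather}
At given $h_{ab}$ and $K_{ab}$, the pair $(R,E)$ is therefore equivalent to $\partial_r^2h_{ab}$. Likewise, $N$ equals $-h^{ab}\partial_r^3h_{ab}$ plus terms with fewer normal derivatives. This proves that $(K,k,R,E,N)$ are independent.

Near the boundary, any variation of the metric is the sum of one that preserves the Gaussian form and of $\mathcal L_Vg$, with $V=0$ on $\bd$. The latter changes neither the action nor the boundary tensors, and it does not contribute to $\int\mathcal H^{\mu\nu}\delta g_{\mu\nu}$ because $\nabla_\mu\mathcal H^{\mu\nu}=0$. It is thus enough to consider Gaussian variations. For these, the bulk Lagrangian contains at most two normal derivatives of $h_{ab}$, and the second ones occur only through $R_{anbn}$. The only boundary term that is not proportional to $\delta h_{ab}$, after tangential integrations by parts, comes from the piece $-\partial_r\delta K_{ab}$ of $\delta R_{anbn}$. The coefficient of $\delta R_{anbn}$ is $2h^{ab}$ in $\delta R$, and $8E^{ab}$ in $\delta C^2$. One integration by parts in $r$ then gives~\eqref{var} and~\eqref{theta}.

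\section{Self-adjointness and index}
\label{app:index}

We first show that $\mathcal P$ is symmetric on perturbations with $\mathcal B\ve=0$. Choose the boundary action as in Sec.~\ref{sec:res}. The boundary term of $\delta S$ is then of the form $\int\Pi_A\,\delta D^A$, where $D^A$ are the fixed data. Along the family $g+t\ve+t'\ve'$, at a solution $g$, we have
\begin{equation}
 \partial_t\partial_{t'}S=\int_\man L\ve\cdot\ve'+\int_{\bd}\big(\partial_t\Pi_A\,\partial_{t'}D^A+\Pi_A\,\partial_t\partial_{t'}D^A\big).
\end{equation}
The first boundary term vanishes when $\mathcal B\ve'=0$, and the second is symmetric in $\ve$ and $\ve'$. Hence $L$ is symmetric. The gauge-fixing term contributes $-\int\Box F\cdot F'=\int\nabla F\cdot\nabla F'$, where we used $\Box F=F'=0$ on $\bd$, and this is symmetric too.

Next, let $\ve^{(j)}=\nabla_n^j\ve|_{\bd}$ for $j=0,\dots,3$. The boundary operators $\mathcal B_j$ of order $j$ consist of an algebraic projection of $\ve^{(j)}$, up to an invertible matrix, plus tangential operators acting on the $\ve^{(i)}$ with $i<j$. The projections are, in order,
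\begin{equation}
 \ve^{(0)}_{ab};\qquad h^{ab}\ve^{(1)}_{ab},\ \ve^{(1)}_{n\mu};\qquad \big(\ve^{(2)}_{ab}\big)^\TT;\qquad\ve^{(3)}_{n\mu},
\end{equation}
and their ranks are $(r_0,r_1,r_2,r_3)=(6,5,5,4)$. Let $\mathcal C_j\ve$ be the remaining $10-r_j$ components of $\ve^{(j)}$. The passage from $\ve^{(j)}$ to $(\mathcal B_j\ve,\mathcal C_j\ve)$ is triangular and invertible. In particular, all these quantities can be prescribed freely, and $\mathcal B$ is onto.

Green's formula for the fourth-order operator $\mathcal P$ reads
\begin{equation}
\label{green}
 \int_\man(\mathcal P\ve\cdot\ve'-\ve\cdot\mathcal P\ve')=\int_{\bd}\sum_{i+j\leq3}\ve^{(i)}\cdot A_{ij}\,\ve'^{(j)} .
\end{equation}
The $A_{ij}$ are tangential operators. Those with $i+j=3$ equal, up to a sign, the symbol of $\mathcal P$ evaluated on $n$, and so they are invertible matrices. This structure is unchanged in the variables $(\mathcal B_j,\mathcal C_j)$. By the symmetry just proved, no term pairs $\mathcal C\ve$ with $\mathcal C\ve'$. Moreover $10-r_i=r_{3-i}$, so the block $M_i$ that pairs $\mathcal C_i\ve$ with $\mathcal B_{3-i}\ve'$ is square. It is invertible, because the full matrix $A_{i,3-i}$ is invertible and its $\mathcal C$--$\mathcal C$ block vanishes.

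Suppose now that~\eqref{green} vanishes for all $\ve$ with $\mathcal B\ve=0$. Taking only $\mathcal C_3\ve$ to be non-zero gives $M_3\mathcal B_0\ve'=0$, and so $\mathcal B_0\ve'=0$. Taking next $\mathcal C_2\ve$, $\mathcal C_1\ve$ and $\mathcal C_0\ve$ gives in turn $\mathcal B_1\ve'=\mathcal B_2\ve'=\mathcal B_3\ve'=0$. The adjoint boundary conditions therefore coincide with the original ones.

Since $\mathcal B$ is onto, the cokernel of~\eqref{fred} can be identified with the smooth tensors $\ve'$ that are orthogonal to $\mathcal P\ve$ whenever $\mathcal B\ve=0$. Perturbations supported in the interior give $\mathcal P\ve'=0$, and the previous paragraph then gives $\mathcal B\ve'=0$. Conversely, every element of the kernel has this orthogonality property. The kernel and the cokernel have the same dimension, and the index is zero.

\section{The round ball}
\label{app:ball}

Let $\alpha\beta>0$ and $\tau=0$, and drop for the moment the Einstein and cosmological terms. We show that the flat unit ball is non-degenerate. On this background $k=0$, so that $\delta\mathcal E=\delta E$.

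Let $\ve$ be a linearized solution with $\delta h=\delta K=\delta E=0$. We differentiate~\eqref{var} once more along $\ve$, for the bulk action alone. Since $R$, $C$ and $\Pi^{ab}$ vanish on the background, we get
\begin{equation}
 2\int_\man\big[\alpha(\delta R)^2+\beta(\delta C)^2\big]=\int_\man L\ve\cdot\ve+\int_{\bd}\big(\delta\Pi\cdot\delta h-4\alpha\,\delta R\,\delta K-8\beta\,\delta E\cdot\delta k\big)=0 .
\end{equation}
Hence $\delta R=0$ and $\delta C=0$. The linearized Schouten tensor then has vanishing curl, so on the ball it equals $-\partial_\mu\partial_\nu\varphi$ for some function $\varphi$. The perturbation $\ve-2\varphi g$ has no linearized curvature, and therefore
\begin{equation}
 \ve=2\varphi\,g+\mathcal L_Vg,\qquad\Box\varphi=0 .
\end{equation}

Let $\zeta$ and $V^\top$ be the normal and tangential parts of $V$ on the sphere, and let $\varphi_j$ and $\zeta_j$ denote spherical harmonic components of degree $j$. The condition
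\begin{equation}
 \delta h=2(\varphi+\zeta)\,h+\mathcal L_{V^\top}h=0
\end{equation}
says that $V^\top$ is a conformal Killing field of $S^3$. The divergence of such a field has degree one, so $\zeta_j=-\varphi_j$ for $j\neq1$. With $\mathcal D^2$ the Laplacian of the sphere, the condition $\delta K=3(\partial_r\varphi-\varphi)-(\mathcal D^2+3)\zeta=0$ becomes
\begin{equation}
\label{ballK}
 (j-1)\big[3\varphi_j+(j+3)\zeta_j\big]=0 .
\end{equation}
Together these give $j(j-1)\varphi_j=0$, so $\varphi$ is an affine function.

The term $2\varphi g$ is then generated by a conformal Killing field of flat space, and we can absorb it into $V$. With $\varphi=0$, the function $\zeta$ has degree one and can be removed by subtracting a translation from $V$. What remains of $V^\top$ is a Killing field of the sphere, which can be removed by subtracting a rotation. Neither subtraction changes $\ve$. We are left with $V=0$ on the boundary, so $\ve$ is a gauge transformation.

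Finally, rescaling a ball of radius $a$ to unit size replaces $1/G$ and $\Lambda/G$ by $a^2/G$ and $a^4\Lambda/G$. These are small parameters for small $a$, and the implicit function theorem applied to~\eqref{nonlin} covers them. For arbitrary $G$ and $\Lambda$, the data of a sufficiently small round sphere in flat space, and all nearby data, are therefore those of a non-degenerate stationary point.

\end{document}
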